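\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,bbm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\triv}{\mathbbm{1}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Partition}{\mathrm{P}}
\newcommand{\Jones}{\mathrm{J}}
\newcommand{\ul}{\underline}

\begin{document}

\title[Deletion--contraction for the partition and Jones algebras]{Stable homology of the partition and Jones annular algebras by deletion and contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16E40, 20J06; Secondary 20B30}
\keywords{Partition algebras, Jones annular algebras, bar complex, homological stability}

\begin{abstract}
Boyde proved that, in a range of degrees, the partition algebras have the homology of the symmetric groups and the Jones annular algebras have the homology of the cyclic groups. We give a short proof of both theorems, by one deletion--contraction induction on a bar complex. The induction runs at both ends of the complex, so the ranges double, to $q\leq 2n-2$ and $q\leq n-2$ respectively. The odd-strand and invertible parameter theorems come from the same induction.
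\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative unital ring and let $\delta\in R$. The \emph{homology} of an augmented $R$-algebra $A$ is $\Tor^A_*(\triv,\triv)$, where $\triv$ is $R$ with $A$ acting through the augmentation. Many algebras with a basis of diagrams retract onto a group algebra, and have the homology of that group in a range of degrees. Results of this kind are known for the Temperley--Lieb algebras \cite{BH,Sroka}, the Brauer algebras \cite{BHP}, the partition algebras \cite{BHPPartition,Boyde,CG} and the Jones annular algebras \cite{Boyde}. The purpose of this paper is to prove the theorems of \cite{Boyde} more simply. We use nothing beyond the definitions and elementary homological algebra.

\subsection{Results: Partition algebras}

Write $\ul m=\{1,\dots,m\}$ and $\ul m'=\{1',\dots,m'\}$. An \emph{$(l,m)$-partition} is a partition of the set $\ul l\cup\ul m'$ of \emph{left} and \emph{right} vertices. To multiply an $(l,m)$-partition $c$ by an $(m,r)$-partition $d$, identify the right vertices of $c$ with the left vertices of $d$, merge parts which meet, and erase the $m$ middle vertices. The product $cd$ is $\delta^j$ times the resulting $(l,r)$-partition, where $j$ counts the merged parts that were erased completely. This product is associative, with identities $1_m=\{\{i,i'\}: i\in\ul m\}$, and it is reversed by the left--right reflection.

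For $n\geq1$, the \emph{partition algebra} $\Partition_n(\delta)$ \cite{JonesPartition,Martin} is the free $R$-module on the $(n,n)$-partitions, with this product. A \emph{permutation} is an $(n,n)$-partition in which each part consists of one left and one right vertex. Sending all other partitions to zero gives a retraction $\Partition_n(\delta)\to R\Sigma_n$, and hence an augmentation.

\begin{theorem}\label{thm:partition}
The map
\[\Tor_q^{\Partition_n(\delta)}(\triv,\triv)\to H_q(\Sigma_n;R)\]
is surjective for all $q$ and an isomorphism for $q\leq 2n-2$. If $\delta$ is invertible, it is an isomorphism for all $q$.
\end{theorem}

Boyd, Hepworth and Patzt \cite{BHPPartition} proved the invertible case, and the isomorphism for $q\leq\frac{n-1}{2}$. Boyde \cite[Theorem 1.1]{Boyde} obtained an isomorphism for $q\leq n-1$ and a surjection for $q=n$. Cranch and Graves \cite{CG} extended his argument to give an isomorphism for $q\leq n$ when $n\geq2$.

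\subsection{Results: Jones annular algebras}

Place the left and right vertices, in the same cyclic order, on the two boundary circles of a cylinder. A partition into pairs is \emph{annular} if its pairs can be joined by disjoint arcs in the cylinder. (The arcs are not part of the data.) The \emph{Jones annular algebra} $\Jones_n(\delta)$ \cite{JonesAnnular} is the subalgebra of $\Partition_n(\delta)$ spanned by the annular partitions. The annular permutations are the rotations, so $\Jones_n(\delta)$ retracts onto the group algebra of the cyclic group $C_n$.

\begin{theorem}\label{thm:Jones}
The map
\[\Tor_q^{\Jones_n(\delta)}(\triv,\triv)\to H_q(C_n;R)\]
is surjective for all $q$ and an isomorphism for $q\leq n-2$. If $n$ is odd or $\delta$ is invertible, it is an isomorphism for all $q$.
\end{theorem}

This contains \cite[Theorems 1.4 and 1.5]{Boyde}, where the general range is $q\leq\frac n2-1$. To our knowledge, the ranges $2n-2$ and $n-2$ are new.

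\subsection{Methods}

Boyde covers the ideal of non-permutations by left ideals and forms their Mayer--Vietoris complex. To show that its terms are projective in a range, he describes the multiple intersections of the ideals and builds idempotent generators for them by successive retractions. We avoid the complex, the intersections and the idempotents by letting the number of vertices vary. A diagram with a prescribed feature on its right is just an arbitrary diagram with fewer right vertices, so the features can be dealt with one at a time, by induction.

Let $y\subset\ul m$ have one or two elements. An $(l,m)$-partition \emph{has $y$ on the right} if $y=\{i\}$ and $\{i'\}$ is a part, or if $y=\{i,j\}$ and $i',j'$ lie in the same part. This property persists under multiplication on the left. Having a set \emph{on the left} is defined symmetrically.

\begin{definition}\label{def:family}
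Fix $n\geq1$ and $k\in\{1,2\}$, and call the non-negative integers among $n,n-k,n-2k,\dots$ \emph{sizes}. For all sizes $l,m$, suppose given a set of $(l,m)$-partitions, called \emph{diagrams}, with $R$-span $D(l,m)$. Assume that these spans contain the identities and are closed under products and reflection. For each size $m$, suppose given a collection of one- or two-element subsets of $\ul m$, called \emph{patterns}. We call this an \emph{admissible family of step $k$} if the following hold.
\begin{enumerate}
\item \emph{Detection.} An $(n,n)$-diagram is a permutation if and only if it has no pattern on the right.
\item \emph{Contraction.} For each pattern $y\subset\ul m$ there is an $(m-k,m)$-diagram $e$ such that, for all $l$, the map $d\mapsto de$ is a bijection from the $(l,m-k)$-diagrams to the $(l,m)$-diagrams having $y$ on the right, and $d$ and $de$ have the same patterns on the left. For each other pattern $z\subset\ul m$, either no $de$ has $z$ on the right, or there is a pattern $\bar z\subset\ul{m-k}$ such that $de$ has $z$ on the right exactly when $d$ has $\bar z$ on the right.
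\item \emph{Retraction.} For each size $m>0$ there are $u\in D(m,n)$ and $v\in D(n,m)$ with $uv=1_m$.
\end{enumerate}
\end{definition}

Put $A=D(n,n)$ and let $G$ be the group of permutations among its diagrams. The other diagrams span a twosided ideal, with quotient $B=RG$.

\begin{theorem}\label{thm:main}
For an admissible family of step $k$, the map
\[\Tor^A_q(\triv,\triv)\to H_q(G;R)\]
is surjective for all $q$ and an isomorphism for $q\leq\frac{2n}{k}-2$. If $0$ is not a size, or if \textup{(3)} also holds for $m=0$, then it is an isomorphism for all $q$.
\end{theorem}

We prove this in Section \ref{sec:algebra}, and check the three conditions for our two families in Sections \ref{sec:partition} and \ref{sec:Jones}. Section \ref{sec:covers}, which is independent of the rest, proves Boyde's general theorem on idempotent covers by the same kind of induction.

Several ingredients come from earlier work. Our patterns are the conditions which define the left ideals of \cite{Boyde}, and in the annular case they go back to Sroka's innermost cups \cite{Sroka}. The zigzag which gives (3) in that case is also the device behind the retractions in those papers. Bar complexes of diagrams with varying ends were used for the Temperley--Lieb algebras by Boyd, Boyde, Randal-Williams and Sroka \cite{BBRS}. Their dga of planar loops is the planar version of our $C(0,0)$, and together with complexes of cups they use it to recover the range $n-2$ of Boyd and Hepworth \cite{BH}. Finally, removing one generator at a time is a familiar way to prove that an algebra is Koszul \cite{HHR}. Our contribution is to apply such an induction directly to both ends of the bar complex.

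\section{Algebra}\label{sec:algebra}

Fix an admissible family of step $k$.

\subsection{The complex of strings}

Let $l$ and $m$ be sizes. Define a chain complex $C(l,m)$ by
\[C_0=D(l,m),\qquad C_q=D(l,n)\otimes_R A^{\otimes(q-1)}\otimes_R D(n,m)\quad(q\geq1).\]
Thus $C_q$ is free on \emph{strings} of diagrams $(d_0|\cdots|d_q)$. The differential is that of the bar complex:
\[\partial(d_0|\cdots|d_q)=\sum_{i=0}^{q-1}(-1)^i(d_0|\cdots|d_id_{i+1}|\cdots|d_q).\]

A string has a pattern on the left if $d_0$ does, and on the right if $d_q$ does. Since patterns persist, the strings having a given pattern on a given side span a subcomplex. For sets $X$ and $Y$ of patterns in $\ul l$ and $\ul m$, let
\[C(l,m;X,Y)\]
be the quotient of $C(l,m)$ by the strings having some member of $X$ on the left or some member of $Y$ on the right. The remaining strings form a basis, and we say that they \emph{avoid} $X$ and $Y$. Reflection identifies this complex with $C(m,l;Y,X)$, up to the signs of the differentials.

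\begin{proposition}\label{prop:vanishing}
We have $H_q(C(l,m;X,Y))=0$ for $q<\frac{l+m}{k}$. If \textup{(3)} holds for every size, then this homology vanishes for all $q$.
\end{proposition}

\begin{proof}
We induct on $|X|+|Y|$, for all $l$ and $m$ at once.

Suppose that $X=Y=\emptyset$. If $l=m=0$, the first claim is vacuous. Otherwise we may assume by symmetry that $m>0$. Take $u$ and $v$ as in (3), and set
\[s(d_0|\cdots|d_q)=(-1)^q(d_0|\cdots|d_{q-1}|d_qu|v).\]
Since $uv=1_m$, the last term of $\partial s$ is the identity, and the other terms cancel with $s\partial$. So $C(l,m)$ is acyclic. Under the hypothesis of the second claim, this argument applies to every $m$.

For the inductive step, we may assume by symmetry that $Y$ contains a pattern $y$. Take $e$ as in (2), and let $\bar Y$ be the set of the patterns $\bar z$, for those $z\in Y\setminus\{y\}$ for which $\bar z$ is defined. Multiplying the last entry of a string by $e$ is a chain map $C(l,m-k)\to C(l,m)$. By (2), it takes the strings avoiding $X$ and $\bar Y$ bijectively to the strings which avoid $X$ and $Y\setminus\{y\}$ but have $y$ on the right. We therefore have an exact \emph{deletion--contraction sequence}
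\[0\to C(l,m-k;X,\bar Y)\to C(l,m;X,Y\setminus\{y\})\to C(l,m;X,Y)\to0,\]
and hence an exact sequence
\[H_q(C(l,m;X,Y\setminus\{y\}))\to H_q(C(l,m;X,Y))\to H_{q-1}(C(l,m-k;X,\bar Y)).\]
The inductive hypothesis applies to both outer terms, because $|\bar Y|<|Y|$. They vanish for $q<\frac{l+m}{k}$ in the first claim, and for all $q$ in the second.
\end{proof}

\subsection{The stable isomorphism}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Surjectivity holds because $B\to A\to B$ is a retraction of augmented algebras.

For injectivity, put $N=\frac{2n}{k}$, or $N=\infty$ if (3) holds for every size. Let $E=C(n,n;X,X)$, where $X$ is the set of all patterns in $\ul n$. By (1) and its reflection, the basis of $E$ consists of the strings which begin and end with permutations. So $E$ is a complex of $B$-bimodules, with
\[E_0=B,\qquad E_{p+1}=B\otimes_RA^{\otimes p}\otimes_RB\quad(p\geq0).\]
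Let $K\subset E$ be spanned by the strings containing a non-permutation. Then $E/K$ is the augmented bar resolution of $B$, which is acyclic. By Proposition \ref{prop:vanishing}, $H_q(K)\cong H_q(E)=0$ for $q<N$.

Now $K$ is a non-negatively graded complex of free $B$-bimodules, so it has a bimodule contracting homotopy in degrees $q<N$. Hence $\triv\otimes_BK\otimes_B\triv$ also has no homology in these degrees. Its term in degree $p+1$ is the kernel of $A^{\otimes p}\to B^{\otimes p}$. In other words, it is the kernel, shifted up by one, of the surjection between the bar complexes which compute $\Tor^A_*(\triv,\triv)$ and $\Tor^B_*(\triv,\triv)$. The long exact sequence shows that $\Tor^A_p(\triv,\triv)\to\Tor^B_p(\triv,\triv)$ is injective for $p+1<N$.
\end{proof}

\section{Partition algebras}\label{sec:partition}

\begin{proof}[Proof of Theorem \ref{thm:partition}]
Take $k=1$, let all partitions be diagrams, and let all one- and two-element subsets be patterns. By Theorem \ref{thm:main}, it suffices to check the conditions of Definition \ref{def:family}, including (3) for $m=0$ when $\delta$ is invertible.

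(1) A permutation has no pattern. If an $(n,n)$-partition has no pattern on the right, then its right vertices lie in $n$ different parts, each containing a left vertex. There are only $n$ left vertices, so it is a permutation.

(2) Let $y=\{j\}$ or $y=\{i,j\}$, and identify $\ul{m-1}$ with $\ul m\setminus\{j\}$. Form $e$ from $1_{m-1}$ by inserting the right vertex $j'$, as a singleton in the first case and into the part of $i'$ in the second. Then $de$ is obtained from $d$ by the same insertion. This does not affect patterns on the left, and erasing $j'$ gives the inverse bijection.

Let $z\neq y$ be a pattern. If $z$ is disjoint from $y$, take $\bar z=z$. If $z$ meets $y$ and one of them is a singleton, then no partition has both on the right. If they are pairs which meet, obtain $\bar z$ from $z$ by replacing $j$, if it occurs, with $i$.

(3) For $m>0$, let $u$ have the parts $\{i,i'\}$ for $i<m$ and the part $\{m,m',(m+1)',\dots,n'\}$, and let $v$ be its reflection. Then $uv=1_m$. For $m=0$, any $(0,n)$-diagram times its reflection is a power of $\delta$ times $1_0$, and we may rescale if $\delta$ is invertible.
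\end{proof}

\section{Jones annular algebras}\label{sec:Jones}

\begin{proof}[Proof of Theorem \ref{thm:Jones}]
Take $k=2$, let the diagrams be the annular partitions, and let the patterns be the pairs of distinct, cyclically adjacent elements. Gluing and reflecting cylinders gives closure under products and reflection. If $n$ is odd then $0$ is not a size. So it again suffices to check the three conditions, including (3) for $m=0$ when $n$ is even and $\delta$ is invertible.

(1) A permutation has no pattern. Any other $(n,n)$-diagram has an arc joining two right vertices. Each such arc cuts a disc off the cylinder, and an arc with an innermost disc joins adjacent vertices.

(2) Let $y=\{i,j\}$, and identify $\ul{m-2}$ with $\ul m\setminus y$, preserving the order. Form $e$ from $1_{m-2}$ by inserting the part $\{i',j'\}$. It is annular because $i$ and $j$ are adjacent. Then $de$ is obtained from $d$ by the same insertion. This does not affect patterns on the left, and erasing the arc from $i'$ to $j'$ gives the inverse bijection.

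Let $z\neq y$ be a pattern. If $z$ meets $y$, then no diagram has both on the right, since parts have two elements. Otherwise the elements of $z$ remain adjacent after $y$ is removed, and we take $\bar z=z$.

(3) For a size $m>0$, let $u$ and $v$ both have the parts $\{i,i'\}$ for $i<m$, and let their other parts be
\begin{align*}
u:&\quad\{m,m'\},\ \{(m+1)',(m+2)'\},\ \dots,\ \{(n-1)',n'\},\\
v:&\quad\{m,m+1\},\ \dots,\ \{n-2,n-1\},\ \{n,m'\}.
\end{align*}
(For $m=n$ both are the identity.) These partitions are planar, hence annular. In the product, the $m$-th strand zigzags through all the middle vertices $m,m+1,\dots,n$, so $uv=1_m$. For $m=0$ and $\delta$ invertible, rescale any $(0,n)$-diagram times its reflection, as before.
\end{proof}

\begin{remark}
The same checks apply to the Brauer algebras, with all pairs as patterns, and to the Temperley--Lieb algebras, with the pairs $\{i,i+1\}$ as patterns. Both therefore have the homology of their groups of permutations for $q\leq n-2$, and for all $q$ if $n$ is odd or $\delta$ is invertible. For the Temperley--Lieb algebras this recovers results of \cite{BH} and \cite{Sroka}.
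\end{remark}

\section{Idempotent covers}\label{sec:covers}

Boyde deduces his results from the following statement \cite[Theorem 1.7]{Boyde}. We have not needed it, but it too can be proved by deletion and contraction.

\begin{theorem}
Let $A$ be any augmented $R$-algebra, and let $I$ be a twosided ideal which annihilates $\triv$. Suppose that $I=J_1+\dots+J_w$, where the $J_i$ are left ideals spanned by subsets of a single $R$-basis of $I$. Suppose also that $J_S=\bigcap_{i\in S}J_i$ is generated by an idempotent, possibly zero, whenever $1\leq|S|\leq h$. Then
\[\Tor^A_q(\triv,\triv)\to\Tor_q^{A/I}(\triv,\triv)\]
is an isomorphism for $q\leq h$ and a surjection for $q=h+1$. If $h=w$, it is an isomorphism for all $q$.
\end{theorem}

\begin{proof}
If the hypothesis holds for $h=w$ then it holds for every $h$, so only the first assertion needs proof. Put $J_\emptyset=A$. For disjoint $S,T\subset\ul w$, let
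\[M(S,T)=J_S\big/\big(J_S\cap\textstyle\sum_{t\in T}J_t\big).\]
We claim that $\Tor_q^A(\triv,M(S,T))=0$ whenever $0<q+|S|\leq h$. If $T=\emptyset$, then $M(S,T)=Ae$ for an idempotent $e$. This module is projective, and when $S\neq\emptyset$ we have $\triv\otimes_AAe\cong\triv e=0$, since $e\in I$. If $t\in T$, then comparing bases gives an exact sequence
\[0\to M(S\cup\{t\},T\setminus\{t\})\to M(S,T\setminus\{t\})\to M(S,T)\to0,\]
and the claim follows by induction on $|T|$.

Taking $S=\emptyset$ and $T=\ul w$ gives $\Tor^A_q(\triv,A/I)=0$ for $0<q\leq h$. Let $F$ be a free resolution of the right $A$-module $\triv$. Then $F\otimes_AA/I$ has homology $\triv$ in degree $0$ and none in degrees $1,\dots,h$. It can therefore be enlarged to a free $A/I$-resolution $F'$ of $\triv$ by adding generators in degrees at least $h+2$. The resulting map $F\otimes_A\triv\to F'\otimes_{A/I}\triv$ is an isomorphism in degrees at most $h+1$, and taking homology finishes the proof.
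\end{proof}

\end{document}
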